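# Least energy in homotopy classes of maps from and to symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the infimum of the energy, at the first exponent where it can be nonzero, in every homotopy class of maps from or to an irreducible compact Hermitian symmetric space, a compact symplectic group, a quaternionic Grassmannian or the Cayley plane. For maps from a simply connected compact symmetric space X, we prove that the least Dirichlet energy is determined by least areas of 2-spheres if and only if π₂(X) is torsion-free. We also settle the corresponding question for real projective space, determine the isotropy irreducible spaces whose identity map minimizes energy, and prove that local minimizers on irreducible compact Hermitian symmetric spaces are pluriharmonic.

## 1. Introduction

Manifolds are connected and Riemannian, domains are closed, and $|N|$ denotes the volume of $N$ in its own dimension. Put
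$$E_p(F)=\tfrac12\int|dF|^p,\qquad \mathcal E_p(F)=\inf\{E_p(F'):F'\simeq F\}.$$
Smooth and Lipschitz competitors give the same infimum. For $\alpha\in\pi_k(M)$, let $\mathcal E_k(\alpha)$ be the infimum over the corresponding free homotopy class of maps from a round $S^k$. For maps of $S^2$ or $\mathbb{RP}^2$, the number $\mathcal E_2$ equals the infimal area in the class [H2, Lemma 4.1], and we denote it by $A$.

For $c\in H^k(X;\mathbb Z)$ with $X$ oriented, or for $c\in H^k(X;\mathbb Z_2)$, let $\mathbf M(c)$ be the least mass of an integral (respectively mod 2) cycle Poincaré dual to $c$.

### Previous results

- White [Wh] proved that $\mathcal E_p(F)$ depends only on the homotopy class of $F$ on the $\lfloor p\rfloor$-skeleton. Lichnerowicz [Li] proved that holomorphic maps between compact Kähler manifolds minimize $E_2$.
- Croke [Cr] proved that the identity of $\mathbb{RP}^n$ minimizes $E_2$, and gave a lower bound for maps from $\mathbb{CP}^m$. Hoisington [H2] showed that this bound is the infimum in every class: $\mathcal E_2(F)=\frac{\pi^{m-1}}{(m-1)!}A(F|_{\mathbb{CP}^1})$.
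- For $\mathbb{RP}^n$ with curvature 1, Hoisington [H3] proved
$$\tfrac{n}{4\pi}|\mathbb{RP}^n|\,A(F|_{\mathbb{RP}^2})\le\mathcal E_2(F)\le|\mathbb{RP}^{n-2}|\,A(F|_{\mathbb{RP}^2}).\tag{1}$$
- In [H1] he proved a lower bound for $E_p$, $p\ge4$, on $\mathbb{HP}^m$, and asked for the optimal bounds on $\mathbb{HP}^m$ and $\mathbb{OP}^2$.
- For sphere-valued maps, the relation between energy and least mass goes back to [BCL, ABL].

### New results

Consider the following spaces $Y$, with their symmetric metrics. Each is $(k-1)$-connected, with $\pi_k(Y)=\mathbb Z$ generated by a round sphere $S$. The cycle $Z$ is dual to a generator $c$ of $H^k(Y;\mathbb Z)$.

| $Y$ | $k$ | $S$ | $Z$ |
|---|---|---|---|
| irreducible compact Hermitian symmetric space | 2 | a line in the minimal projective embedding | a smooth hyperplane section |
| $Sp(m)$ | 3 | $Sp(1)$ | $\{U:\ker(U+I)\ne0\}$ |
| $Gr_r(\mathbb H^{r+s})$ | 4 | $\mathbb{HP}^1$ | $\{V:V\cap V_0\neq0\}$, $\dim_{\mathbb H} V_0=s$ |
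| $\mathbb{OP}^2$ | 8 | $\mathbb{OP}^1$ | $\mathbb{OP}^1$ |

By White's theorem, $\mathcal E_p=0$ for all maps from or to $Y$ when $p<k$.

**Theorem A.** *Let $Y$ be a space in the table.*

*(a) For every Riemannian manifold $M$ and every $F:Y\to M$,*
$$\mathcal E_k(F)=|Z|\;\mathcal E_k(F|_S).$$

*(b) For every closed oriented $X$ of dimension greater than $k$ and every $F:X\to Y$,*
$$\mathcal E_k(F)=\tfrac12k^{k/2}|S|\;\mathbf M(F^*c).$$

The main theorem of [H2] is the case $Y=\mathbb{CP}^m$ of (a). Part (a) also answers the question from [H1] at the critical exponents. For example, it gives $\mathcal E_4(\mathrm{id})=\frac{2m+1}{3m}E_4(\mathrm{id})$ on $\mathbb{HP}^m$, and $\mathcal E_8(\mathrm{id})=\frac{33}{56}E_8(\mathrm{id})$ on $\mathbb{OP}^2$.

For the Dirichlet energy we determine exactly when such a formula exists. A simply connected compact symmetric space splits as $X_0\times X_1\times\dots\times X_r$, where $\pi_2(X_0)=0$ and the other factors are irreducible with $\pi_2\ne0$. For $i\ge1$, the group $\pi_2(X_i)$ is $\mathbb Z$ if $X_i$ is Hermitian and $\mathbb Z_2$ otherwise [BR, Ch. 3].

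**Theorem B.** *Let $X$ be a simply connected compact symmetric space. As $F$ ranges over maps from $X$ to all Riemannian manifolds, $\mathcal E_2(F)$ is determined by the function $\alpha\mapsto A(F_*\alpha)$ on $\pi_2(X)$ if and only if $\pi_2(X)$ is torsion-free. More precisely:*

*(a) If $\pi_2(X)$ is torsion-free and $S_i\subset X_i$ is a line, then*
$$\mathcal E_2(F)=\sum_{i=1}^r\frac{|X|\dim_{\mathbb R}X_i}{2|S_i|}\,A(F|_{S_i}).$$

*(b) Suppose $X$ is irreducible of dimension $n$, with $\pi_2(X)=\{0,\alpha\}$ and $H^2(X;\mathbb Z_2)=\{0,c\}$. Put $C_-=n|X|/(2A(\alpha))$ and $C_+=\mathbf M(c)$. Then $C_-<C_+$ and*
$$C_-A(F_*\alpha)\le\mathcal E_2(F)\le C_+A(F_*\alpha).$$
*Every number in $[C_-,C_+)$ equals $\mathcal E_2(F)/A(F_*\alpha)$ for some map to a closed manifold.*

**Theorem C.** *For $n\ge3$ and maps $F$ from $\mathbb{RP}^n$ to closed manifolds, the ratio $\mathcal E_2(F)/A(F|_{\mathbb{RP}^2})$ takes every value in the closed interval allowed by (1). Thus both bounds are optimal, and least area does not determine least energy.*

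Ohnita [Oh] proved that stable harmonic maps from $\mathbb{CP}^m$ are pluriharmonic. They are holomorphic or antiholomorphic if the target is an irreducible compact Hermitian symmetric space [BBBR]. In higher rank, Ohnita's theorem fails for stable maps but holds for local minimizers.

**Theorem D.** *Let $Y$ be an irreducible compact Hermitian symmetric space.*

*(a) Every smooth $C^1$-local minimizer $F:Y\to M$ of $E_2$ is pluriharmonic. If $M$ is also an irreducible compact Hermitian symmetric space, then $F$ is holomorphic or antiholomorphic.*

*(b) If $Y$ has rank at least 2, some stable harmonic map from $Y$ to a closed manifold is not pluriharmonic.*

Hoisington [H1] also asked for which $p$ the identity of $\mathbb{HP}^m$ minimizes $E_p$. It does so for $p\ge4m$, by comparison with volume. It is stable exactly for $p\ge6-\frac4{m+1}$ [We]. Hattori [Ha] proved minimality for a different functional, defined using the Schatten 4-norm.

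**Theorem E.** *(a) The identity of a compact isotropy irreducible homogeneous space $X$ minimizes $E_2$ in its homotopy class if and only if $\pi_1(X)\neq0$ or $\pi_2(X)\ne0$.*

*(b) The identity of every closed quaternion-Kähler manifold of dimension $4m\ge8$ minimizes $E_p$ in its homotopy class for all $p\ge8$.*

*(c) For $m\ge2$, the identity of $\mathbb{HP}^m$ is not minimizing at the stability threshold $p=6-\frac4{m+1}$.*

Part (b) replaces $4m$ by an exponent independent of dimension. I do not decide whether $8$ can be lowered to $6$, a possibility raised in [H1].

The proofs build on Croke's averaging method, the dipoles and coarea argument of [BCL, ABL], and White's deformation onto a skeleton. Theorem A combines an upper bound valid on every oriented domain (Proposition 1) with a sharp moment inequality for the isotropy representation (Lemma 2).

## 2. Tools

Let $Y=G/K$, where $G$ is a compact group of isometries and $K$ is the stabilizer of a point $o$. All Haar measures have mass one. We write $P_\xi$ for orthogonal projection onto $\xi$. For a linear map $L$ into a $k$-dimensional Euclidean space, put $\operatorname{Jac}L=\det(LL^T)^{1/2}$. The arithmetic–geometric mean inequality gives
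$$\operatorname{Jac}L\le k^{-k/2}|L|^k.\tag{2}$$

**Averaging.** Suppose $K$ acts irreducibly on $T_oY$. For smooth maps $f:N\to Y$ and $F:Y\to(M,h)$,
$$\int_GE_2(F\circ g\circ f)\,dg=\frac{E_2(F)\,E_2(f)}{E_2(\mathrm{id}_Y)}.\tag{3}$$
Indeed, $\int_G g^*F^*h\,dg$ is invariant, so it is a constant multiple of the metric of $Y$. Integrating its trace shows that the constant is $E_2(F)/E_2(\mathrm{id}_Y)$.

**The Poincaré–Crofton formula.** Let $Z\subset Y$ be a submanifold of codimension $k$ with normal spaces $\nu_z$. Let $f:N\to Y$ be smooth, with $\dim N\ge k$. Then
$$\int_G|f^{-1}(gZ)|\,dg=\frac1{|Y|}\int_N\int_Z\int_K\operatorname{Jac}(P_{g\nu_z}\circ df_x)\,dg\,dz\,dx.\tag{4}$$
On the right, tangent spaces are moved to $o$ by arbitrary elements of $G$. The formula is the coarea formula applied to the two projections of $\{(x,g):f(x)\in gZ\}$; see [Ho].

**Cycles.** We use two standard facts, with coefficients $\mathbb Z$ or $\mathbb Z_2$.

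**(G1)** The number $\mathbf M(c)$ is the infimum of the masses of cycles dual to $c$ that are simplicial in some smooth triangulation. This is the Federer–Fleming polyhedral approximation theorem. For manifolds, see [ABCD, §4] and [Ca, §4].

**(G2)** Let $W\subset X$ be a compact stratified set of codimension at least $k+1$. Let $Z$ be a properly embedded codimension-$k$ submanifold of $X\setminus W$, dual to $c|_{X\setminus W}$. Then $|Z|\ge\mathbf M(c)$.

To see (G2), assume $|Z|<\infty$. Then $\partial Z$ is a flat cycle supported in $W$. By the constancy theorem, it has constant multiplicity along each connected stratum of codimension $k+1$. This multiplicity is the value of $c$ on a small linking sphere, which is zero. Smaller strata cannot support $\partial Z$, so $Z$ is a cycle. It is dual to $c$ because $H^k(X)\to H^k(X\setminus W)$ is injective.

## 3. An upper bound on every oriented domain

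**Proposition 1.** *Let $X$ be closed and oriented, of dimension $n>k\ge2$. Let $Y$ be $(k-1)$-connected, with tautological class $\iota\in H^k(Y;\pi_k(Y))$. Let $F=F_2\circ F_1$, where $F_1:X\to Y$ and $F_2:Y\to M$ are smooth. Suppose that $\sum\alpha_\sigma\sigma$ is a simplicial $(n-k)$-cycle of a smooth triangulation, with coefficients in $\pi_k(Y)$, dual to $F_1^*\iota$. Then*
$$\mathcal E_k(F)\le\sum_\sigma|\sigma|\,\mathcal E_k(F_{2*}\alpha_\sigma).$$
*In particular, if $\pi_k(Y)$ is $\mathbb Z$ or $\mathbb Z_2$, with generator $\alpha$ and dual class $c$, then*
$$\mathcal E_k(F)\le\mathbf M(F_1^*c)\,\mathcal E_k(F_{2*}\alpha).\tag{5}$$

*Proof.* Let $m_0\in M$ be the image of the base point of $Y$.

**Step 1: bubbles.** Given $\beta\in\pi_k(M,m_0)$ and $\varepsilon>0$, we construct a Lipschitz map $f:\mathbb R^k\to M$ that equals $m_0$ outside the unit ball, represents $\beta$, and satisfies $E_k(f)<\mathcal E_k(\beta)+\varepsilon$.

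Take a smooth almost minimizing map on $S^k$. Making it constant on a ball of radius $r$ costs energy $O(r^k)$. By conformal invariance, we may then view it as a map on $\mathbb R^k$ that is constant outside the unit ball. Its class becomes $\beta$ after a change of base point along some smooth path $\gamma$. Insert $\gamma(\log|w|/\log R)$ on the annulus $1\le|w|\le R$, at cost $O((\log R)^{1-k})$, and rescale.

Placing copies or reflected copies of $f$ in disjoint balls shows that $\mathcal E_k(j\beta)\le|j|\mathcal E_k(\beta)$ for $j\in\mathbb Z$. Hence (5) follows from the first assertion and (G1).

**Step 2: a singular map.** Let $W$ be the $(n-k-1)$-skeleton of the triangulation, and let $D$ be the $k$-skeleton of the dual cell decomposition.

For each $(n-k)$-simplex $\sigma$, choose $f_\sigma$ representing $F_{2*}\alpha_\sigma$ as in Step 1. An oriented orthonormal normal frame and the exponential map give coordinates $(z,w)\in\sigma\times\mathbb R^k$. Put
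$$\ell(z)=\operatorname{dist}(z,\partial\sigma),\qquad U_\sigma=\{|w|<\delta\ell(z)\}.$$
A smooth triangulation is bi-Lipschitz to a Euclidean complex. So for small $\delta$, the closures of the $U_\sigma$ in $X\setminus W$ are disjoint, and $\operatorname{dist}(\cdot,W)$ is comparable to $\ell$ on $U_\sigma$.

Define $u:X\setminus W\to M$ by
$$u(z,w)=f_\sigma\!\left(\frac{w}{\delta\ell(z)}\right)\ \text{ on }U_\sigma,\qquad u=m_0\ \text{ elsewhere}.$$
On $U_\sigma$ the metric is a product metric up to a factor $1+O(\delta)$. The $z$-derivatives of $u$ are bounded by $C\delta$ times its $w$-derivatives. Scale invariance of $E_k$ in $w$ therefore gives
$$E_k(u)\longrightarrow\sum|\sigma|E_k(f_\sigma)\qquad(\delta\to0).$$
Fix a small $\delta$. From now on constants may depend on $\delta$, and $|du|\le C/\operatorname{dist}(\cdot,W)$.

The set $U_\sigma$ meets $D$ only near the centre of the dual cell $\sigma^*$. Thus $u|_D$ is constant on the $(k-1)$-skeleton and represents $F_{2*}\alpha_\sigma$ on $\sigma^*$. The cocycle $\sigma^*\mapsto\alpha_\sigma$ represents $F_1^*\iota$. By the Hopf–Whitney theorem, $[D,Y]=H^k(D;\pi_k(Y))$. It follows that $u|_D\simeq F|_D$. Fix a Lipschitz homotopy $h_\tau$ from $F|_D$ to $u|_D$.

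**Step 3: removing the singularities.** Each simplex of the barycentric subdivision is the join of a face in $W$ and a face in $D$. Accordingly, write
$$x=(1-s)x_W+s\,x_D.$$
The function $s$ is piecewise linear and comparable to $\operatorname{dist}(x,W)$. For $0<s\le t\le1$, put $R_t(x)=(1-t)x_W+t\,x_D$. Where $s\le\frac12$, we have
$$|d_xR_t|\le Ct/s,\qquad|\partial_tR_t|\le C,\qquad|du|(R_tx)\le C/t.$$
Concatenate the three homotopies
$$F(R_{s^{1-\tau}}x),\qquad h_\tau(x_D),\qquad u(R_{s^\tau}x)\qquad(0\le\tau\le1).$$
This gives a homotopy $H_\tau$ from $F$ to $u$ on $X\setminus W$. Where $s\le\frac12$, it satisfies $|d_xH|\le C/s$ and $|\partial_\tau H|\le C|\log s|$.

Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $F_\eta(x)=H_{\chi(s/\eta)}(x)$, with $F_\eta=F$ on $W$. This map is Lipschitz on $X$. It is homotopic to $F$ through the maps $H_{\theta\chi(s/\eta)}$, $0\le\theta\le1$.

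We have $F_\eta=u$ where $s\ge2\eta$. The remaining region has volume $O(\eta^{k+1})$, and there $|dF_\eta|\le C|\log\eta|/\eta$. Hence
$$E_k(F_\eta)\le E_k(u)+C\eta|\log\eta|^k.$$
Let $\eta\to0$, then $\delta\to0$, then $\varepsilon\to0$. ∎

## 4. Proof of Theorem A

Write $Y=G/K$ with $G$ connected. Let $\mathcal P$ be the set of $k$-planes in $T_oY$ that are $G$-translates of tangent planes of $S$ or of normal planes at regular points of $Z$.

**Lemma 2.** *For every $\xi\in\mathcal P$ and every linear map $L$ from $T_oY$ to a Euclidean space,*
$$\int_K|L\circ P_{g\xi}|^k\,dg\le\frac{|Y|}{|S||Z|}\,|L|^k.$$

*Proof.* We will verify three properties.

1. Orthogonal projection between two planes of $\mathcal P$ is a scalar multiple of an isometry, possibly zero.
2. The function $\mu(v)=\int_K|P_{g\xi}v|^k\,dg$ does not depend on $\xi\in\mathcal P$. Its maximum $\kappa$ over unit vectors is attained at every unit vector lying in a plane of $\mathcal P$.
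3. Almost every translate of $Z$ meets $S$ in exactly one point.

These imply the lemma, as follows. Let $\xi,\nu\in\mathcal P$ and let $v\in\xi$ be a unit vector. By property 1, $\operatorname{Jac}(P_{g\nu}|_\xi)=|P_{g\nu}v|^k$. By property 2, its mean over $K$ is $\kappa$. Formula (4) for the inclusion of $S$, together with property 3, now gives $\kappa=|Y|/(|S||Z|)$.

Normalize $|L|=1$. Let $v_j$ be an orthonormal eigenbasis of $L^TL$, with eigenvalues $\lambda_j$. Since $\sum\lambda_j=1$ and $k\ge2$, convexity gives
$$|L\circ P_{g\xi}|^k=\Big(\sum\lambda_j|P_{g\xi}v_j|^2\Big)^{k/2}\le\sum\lambda_j|P_{g\xi}v_j|^k.$$
The mean of the right side is at most $\kappa$, as required.

**Hermitian spaces.** All planes in $\mathcal P$ are complex lines, which gives property 1. Irreducibility gives $\int_KP_{g\xi}\,dg=\frac2nI$, where $n=\dim_{\mathbb R}Y$. So $\mu=2/n$ on the unit sphere. A line meets a generic hyperplane once.

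**The Cayley plane.** Here $\mathcal P$ consists of the octonionic lines in $T_oY=\mathbb O^2$. The group $K=Spin(9)$ is transitive on these lines and on unit vectors, which gives property 2. Projection from $\{(x,qx):x\in\mathbb O\}$ to $\mathbb O\oplus0$ multiplies all lengths by $(1+|q|^2)^{-1/2}$, and projection from $0\oplus\mathbb O$ is zero. This gives property 1. Two distinct projective lines meet once.

**Quaternionic Grassmannians.** Here $T_oY=\mathbb H^{s\times r}$ and $K=Sp(s)\times Sp(r)$. The sphere is $S=\{V:V'\subset V\subset V''\}$, where $\dim V'=r-1$ and $\dim V''=r+1$. Its tangent planes have the form
$$\xi_{a,b}=\{aqb^*:q\in\mathbb H\},\qquad|a|=|b|=1.$$
The stratum of $Z$ where $\dim(V\cap V_0)=j$ has codimension $4j^2$. For $j=1$, its tangent space consists of the maps $V\to\mathbb H^{r+s}/V$ that send $V\cap V_0$ into $(V+V_0)/V$. So its normal plane is $\xi_{a,b}$, with $b$ spanning $V\cap V_0$ and $a$ spanning $(V+V_0)^\perp$. Thus $\mathcal P$ is the single $K$-orbit $\{\xi_{a,b}\}$.

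Projection onto $\xi_{a,b}$ sends $v$ to the point with coordinate $q=a^*vb$. On $\xi_{a',b'}$ it is therefore $q\mapsto(a^*a')q(b'^*b)$. This is zero or an orientation-preserving similarity, which proves property 1.

It also shows that the planes are consistently oriented. Hence the algebraic set $Z$, whose singular strata have codimension at least $k+2$, is an integral cycle. All transverse intersections of its translates with $S$ are positive. For generic $V'\subset V''$, the only intersection point is $V'+(V''\cap V_0)$. This proves property 3.

For property 2, the singular value decomposition lets us take $v=\operatorname{diag}(t_j)$, with $t_j$ real and $\sum t_j^2=1$. Replacing the uniform unit vectors $a,b$ by independent Gaussian vectors multiplies $\mu$ by a constant. Conditionally on $a$, the quaternion $\sum t_j\bar a_jb_j$ is an isotropic Gaussian with variance proportional to $\sum t_j^2|a_j|^2$. Thus
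$$\mu(v)=C\,\mathbb E\Big(\sum t_j^2|a_j|^2\Big)^2.$$
This is a symmetric convex function of $(t_j^2)$ on the simplex, so it is maximal at the vertices. These correspond to the matrices of rank one, as required.

**Symplectic groups.** Here $T_oY=\mathfrak{sp}(m)$, and $K=Sp(m)$ acts by conjugation. The stratum of $Z$ where $N=\ker(U+I)$ has dimension $j$ has normal space $U\,\mathfrak{sp}(N)$, of dimension $j(2j+1)$. So $\mathcal P$ is the single orbit of planes
$$\xi_a=\{aqa^*:q\in\operatorname{Im}\mathbb H\},\qquad|a|=1.$$
Projection onto $\xi_a$ is given by $v\mapsto a^*va$. On $\xi_{a'}$ it is $q\mapsto wq\bar w$, with $w=a^*a'$. This is again zero or an orientation-preserving similarity.

As before, $Z$ is an integral cycle and all transverse intersections are positive. The sphere $S=\{\operatorname{diag}(q,1,\dots,1)\}$ meets $Z$ only at $q=-1$, and does so orthogonally. So the intersection number is 1. This proves properties 1 and 3.

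For property 2, conjugate $v$ to $\operatorname{diag}(it_j)$ and replace $a$ by a Gaussian vector. Then
$$\mu(v)=C\,\mathbb E\Big|\sum t_j\,\bar a_jia_j\Big|^3.$$
Write the quaternion $a_j$ as a pair $(z,w)$ of standard complex Gaussians. The vector $\bar a_jia_j\in\mathbb R^3$ has a rotation-invariant law. Its first coordinate $|z|^2-|w|^2$ is a difference of independent exponential variables of mean 1. Its characteristic function is therefore $(1+|\zeta|^2)^{-1}$.

This is also the characteristic function of $\sqrt{2T_j}\,N_j$, where $T_j$ is exponential of mean 1 and $N_j$ is an independent standard Gaussian in $\mathbb R^3$. Conditioning on the $T_j$, as is usual for Gaussian mixtures (compare [ENT]), gives
$$\mu(v)=C'\,\mathbb E\Big(\sum t_j^2T_j\Big)^{3/2}.$$
This is again symmetric and convex in $(t_j^2)$, hence maximal at the vertices. ∎

**Proof of A(a).** Let $F:Y\to M$ be smooth. For each $x\in S$, the point $gx$ is uniformly distributed in $Y$. Since $G$ is connected, Lemma 2 gives
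$$\mathcal E_k(F|_S)\le\int_GE_k(F\circ g|_S)\,dg\le\frac{|S|}{|Y|}\cdot\frac{|Y|}{|S||Z|}\,E_k(F)=\frac{E_k(F)}{|Z|}.$$
This is the lower bound. The upper bound is (5) with $F_1=\mathrm{id}$, since $\mathbf M(c)\le|Z|$. If $\dim Y=k$, then $Y=S$ and there is nothing to prove. ∎

**Proof of A(b).** Let $F:X\to Y$ be smooth. Combine (4), (2) and Lemma 2, applied to $L=dF_x^T$. This gives
$$\int_G|F^{-1}(gZ)|\,dg\le\frac{2E_k(F)}{k^{k/2}|S|}.\tag{6}$$
This inequality does not require an orientation of $X$.

For almost every $g$, the map $F$ is transverse to all strata of $gZ$, and then $|F^{-1}(gZ)|\ge\mathbf M(F^*c)$ by (G2). This proves the lower bound. The upper bound is (5) with $F_2=\mathrm{id}$, because the inclusion of the round sphere $S$ has $k$-energy $\frac12k^{k/2}|S|$. ∎

## 5. Proofs of Theorems B and C

**Proof of B(a).** Let $Z_i\subset X_i$ be a smooth hyperplane section. The identity $\kappa=2/n$ in Lemma 2 gives $|Z_i|=|X_i|\dim_{\mathbb R} X_i/(2|S_i|)$.

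The energy density is the sum of the densities along the factors. Fubini's theorem and Theorem A(a) therefore give the lower bound.

For the upper bound, we may assume $\dim X>2$. Apply Proposition 1, with $F_1=\mathrm{id}$, to the cycle
$$\sum_{i\ge1}[S_i]\otimes\Big(Z_i\times\prod_{j\ne i}X_j\Big).$$
It is dual to the tautological class and is simplicial in a suitable product triangulation. ∎

**Proof of B(b).** Write $X=G/K$ with $G$ connected. Since $X$ is simply connected, $K$ is connected. Maps $S^2\to X$ of sufficiently small energy are null-homotopic [SU, Wh], so $A(\alpha)>0$.

Applying (3) to maps $f$ in the class $\alpha$ gives the lower bound, with equality for the identity. The upper bound is (5). Three claims remain.

*Claim 1: $C_-<C_+$.* For 2-planes $\xi,\nu\subset T_oX$, inequality (2) and irreducibility give
$$\int_K\operatorname{Jac}(P_{g\nu}|_\xi)\,dg\le\frac12\int_K\big|P_{g\nu}|_\xi\big|^2dg=\frac2n.$$
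Suppose equality holds. Then each of these projections is conformal or zero. Choose orthonormal bases $e_1,e_2$ of $\nu$ and $e_1',e_2'$ of $\xi$, and put $\zeta=e_1+ie_2$ and $\zeta'=e_1'+ie_2'$. In terms of the complex bilinear extension of the metric, conformality says that
$$\langle g\zeta,\zeta'\rangle\,\langle g\zeta,\overline{\zeta'}\rangle=0\qquad\text{for all }g\in K.$$
Both factors are real analytic on the connected group $K$, so one vanishes identically. Then $K\zeta$ spans a proper nonzero submodule of $T_oX\otimes\mathbb C$. But the complexified isotropy representation of a non-Hermitian irreducible symmetric space is irreducible. This is a contradiction.

By compactness, the integrals above are therefore at most some $\kappa'<2/n$. Let $f:S^2\to X$ represent $\alpha$, and let $Z$ be a simplicial mod 2 cycle dual to $c$. Then $f$ meets every translate of $Z$, so (4) gives
$$|X|\le\kappa'\operatorname{Area}(f)\,|Z|.$$
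By (G1), $C_+\ge|X|/(\kappa'A(\alpha))>C_-$.

*Claim 2: the ratio comes arbitrarily close to $C_+$.* We use the identity map from $X$ to $(X,h)$, for a suitable metric $h$.

The only non-Hermitian irreducible simply connected compact symmetric spaces of dimension at most 4 are $S^3$ and $S^4$. So $n\ge5$, and $\alpha$ is represented by an embedded sphere $\Sigma$. Triangulate $X$ with $\Sigma$ as a subcomplex. Let $T$ be the 2-skeleton and $W$ the dual $(n-3)$-skeleton.

Lift a cocycle representing $c|_T$ to an integer cochain on $T$. Its value on $\Sigma$ is odd. After changing it by an even number on one triangle, this value is 1. By Hopf's theorem, the cochain is realized by a Lipschitz map from $T$ to the unit sphere $S^2$.

Compose this map with the join retraction $X\setminus W\to T$. Smooth the result at a scale proportional to $\operatorname{dist}(\cdot,W)$, and then deform it in a tubular neighbourhood of $\Sigma$. We obtain a smooth map $\rho:X\setminus W\to S^2$ with three properties:

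- $|d\rho|\le C/\operatorname{dist}(\cdot,W)$, so $|d\rho|^2$ is integrable;
- $\rho$ pulls the generator of $H^2(S^2;\mathbb Z_2)$ back to $c|_{X\setminus W}$;
- $\rho|_\Sigma$ is a conformal diffeomorphism.

Let $\psi$ be a smooth probability density on $G$, supported near the identity. Let $h_X$ and $h_{S^2}$ be the given metrics, and put
$$h=\varepsilon h_X+\int_G\psi(g)\,(\rho\circ g)^*h_{S^2}\,dg.$$
The integral is the convolution of an integrable tensor with a smooth function on a transitive group. So $h$ is a smooth Riemannian metric.

As $\varepsilon\to0$ and the support of $\psi$ shrinks, the energy of $\Sigma\hookrightarrow(X,h)$ tends to $E_2(\rho|_\Sigma)=4\pi$. Hence the least $h$-area in the class $\alpha$ is at most $4\pi+o(1)$.

Now let $F:X\to(X,h)$ be smooth and homotopic to the identity. For almost every $g$, the map $g\circ F$ is transverse to all simplices of $W$. By (G2), every regular fibre of $\rho\circ g\circ F$ then has volume at least $\mathbf M(c)$. By (2) and the coarea formula,
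$$E_2(\rho\circ g\circ F)\ge4\pi\,\mathbf M(c).$$
Integrating against $\psi$ gives $E_2(F)\ge4\pi\mathbf M(c)$. This proves Claim 2.

*Claim 3: the set of ratios is convex.* Take maps $F_j:X\to(M_j,h_j)$ for $j=0,1$, with the metrics scaled so that $A(F_{j*}\alpha)=1$. Give $M_0\times M_1$ the metric $(1-t)h_0+th_1$, where $0<t<1$.

The two components of a map into a product can be minimized independently. This applies also to $A$, since $A$ is an infimum of energies. So the map $(F_0,F_1)$ has least area 1 and least energy $(1-t)\mathcal E_2(F_0)+t\mathcal E_2(F_1)$. This completes the proof of (b). ∎

To finish Theorem B, suppose that $X$ has a factor $X_i$ with $\pi_2(X_i)=\mathbb Z_2$. Compose the examples from (b), normalized to have least area 1, with the projection $X\to X_i$. The resulting maps all have the same area function on $\pi_2(X)$. By Fubini's theorem, their least energies are the original ones multiplied by $|X|/|X_i|$, so they are not all equal. ∎

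**Proof of Theorem C.** The identity attains the lower bound in (1). The argument of Claim 3 applies unchanged, so it suffices to attain the upper bound.

Consider the inclusion $j:\mathbb{RP}^n\to\mathbb{CP}^n$, where complex lines have area $\pi$. It pulls the hyperplane class back to the nonzero class in $H^2(\mathbb{RP}^n;\mathbb Z_2)$.

If $F\simeq j$ is smooth, the preimage of a generic hyperplane is therefore a codimension-two submanifold meeting every linear $\mathbb{RP}^2$. By Crofton's formula, its volume is at least $|\mathbb{RP}^{n-2}|$. So (6) gives
$$\mathcal E_2(j)\ge\pi\,|\mathbb{RP}^{n-2}|.$$

On the other hand, $[\mathbb{RP}^2,\mathbb{CP}^n]=H^2(\mathbb{RP}^2;\mathbb Z)=\mathbb Z_2$. The nontrivial class contains the map that collapses $\mathbb{RP}^1$ and covers a complex line once. Thus $A(j|_{\mathbb{RP}^2})\le\pi$, and $j$ attains the upper bound in (1). ∎

## 6. Proof of Theorem D

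Let $G$ be the identity component of the isometry group of $Y$. Fix $x\in Y$, with stabilizer $K$ and isotropy algebra $\mathfrak k_x$. The connected group $K$ acts irreducibly on $V=T^{1,0}_xY$. For a Killing field $T\in\mathfrak k_x$, the time-one flow of the holomorphic field $JT$ fixes $x$ and acts on $V$ by the Hermitian matrix $e^{iT}$.

We need the following observation.

$(*)$ *The matrices $e^{2iT}$, for $T$ in any neighbourhood of $0$ in $\mathfrak k_x$, span $\operatorname{End}_{\mathbb C}V$.*

Indeed, a linear functional vanishing on them vanishes on $\exp(\mathfrak k_x\otimes\mathbb C)$, by analytic continuation. So it vanishes on the image of $K$, which spans $\operatorname{End}_{\mathbb C}V$ by Burnside's theorem.

**(a)** Suppose $F$ minimizes $E_2$ in a $C^1$-open set $\mathcal U$. Let $\gamma$ be a biholomorphism of $Y$ close to the identity. By [Li], $E_2(\gamma)=E_2(\mathrm{id})$. So (3) gives the mean value property
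$$\int_GE_2(F\circ g\gamma g^{-1})\,dg=E_2(F).$$
Since $G$ is compact, all the maps in the integrand lie in $\mathcal U$ when $\gamma$ is close enough to the identity. They therefore all have energy $E_2(F)$. In particular, $F\circ\gamma$ is a local minimizer and hence harmonic.

Put $B(v,\bar w)=\nabla dF(v,\bar w)$ for $v,w\in V$, and let $v_j$ be a unitary basis of $V$. Take $\gamma$ to be the time-one flow of $JT$. The $(1,1)$-part of $\nabla d\gamma$ vanishes because $\gamma$ is holomorphic. So harmonicity of $F\circ\gamma$ at $x$ reads
$$0=\sum_jB\big(e^{iT}v_j,\overline{e^{iT}v_j}\big)=\sum_jB(e^{2iT}v_j,\bar v_j).$$
By $(*)$, $B=0$. Thus $F$ is pluriharmonic.

Now suppose that $M$ is also an irreducible compact Hermitian symmetric space. Apply (3) on $M$. The same mean value argument shows that $\gamma\circ F$ is a local minimizer, hence pluriharmonic, for every biholomorphism $\gamma$ of $M$ near the identity.

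A pluriharmonic map from a closed Kähler–Einstein manifold of positive Ricci curvature pulls the target metric back to a Hermitian form [Oh, Proposition 4.2]. For $v\in V$, write $dF(v)=a+\bar b$ with $a,b\in T^{1,0}M$. It follows that the Hermitian product of $d\gamma(a)$ and $d\gamma(b)$ vanishes. By $(*)$ at $F(x)$, this forces $a=0$ or $b=0$.

A vector space is not the union of two proper subspaces. So at each point, $\partial F=0$ or $\bar\partial F=0$. The harmonic map $F$ is real analytic, so one of these holds everywhere.

**(b)** Since the rank is at least 2, $\mathfrak k_x$ is a proper subalgebra of $\mathfrak u(T_xY)$. Choose a nonzero smooth field $b$ of symmetric endomorphisms that commute with $J$ and are pointwise orthogonal to $J\mathfrak k_x$. Since $J\in\mathfrak k_x$, we have $\operatorname{tr}b=0$.

Every holomorphic vector field has the form $U=U_1+JU_2$, where the $U_i$ are Killing fields, and $(\nabla U_i)_x\in\mathfrak k_x$. Thus $\langle b,\nabla U\rangle=0$ for holomorphic $U$.

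The second variation $Q$ of $E_2$ at $\mathrm{id}_Y$ is elliptic and nonnegative, and its kernel consists of the holomorphic fields [Li, Sm]. It therefore controls the $H^1$-norm modulo that kernel. So for some $\delta>0$ and all vector fields $U$,
$$Q(U)\ge\delta\int\langle b,\nabla U\rangle^2.$$

Give $Y\times S^1$ a metric that equals $dt^2+h_Y+2tb+Ct^2h_Y$ near $t=0$. The inclusion $x\mapsto(x,0)$ has second fundamental form $-b\,\partial_t$. It is therefore harmonic but not pluriharmonic. Its second variation in the direction $U+\tau\partial_t$ is
$$Q(U)+\int\Big(|d\tau|^2+4\tau\langle b,\nabla U\rangle+Cn\tau^2\Big),\qquad n=\dim_{\mathbb R}Y.$$
This is nonnegative once $Cn\ge4/\delta$. ∎

## 7. Proof of Theorem E

**(a)** If $\pi_1(X)=\pi_2(X)=0$, then $\mathcal E_2(\mathrm{id})=0$ by [Wh].

Otherwise, choose $j\in\{1,2\}$ with $\pi_j(X)\ne0$. Let $e$ be the infimum of $E_2$ over noncontractible maps $S^j\to X$. Then $e>0$: for $j=1$ by the injectivity radius, and for $j=2$ by [SU, Wh].

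If $F\simeq\mathrm{id}$ and $f$ is noncontractible, then $F\circ g\circ f$ is noncontractible for every isometry $g$. So (3) gives
$$e\le\frac{E_2(F)\,E_2(f)}{E_2(\mathrm{id})}.$$
Letting $E_2(f)\to e$ gives $E_2(F)\ge E_2(\mathrm{id})$. ∎

For (b) we need an algebraic inequality. Let $P$ be a uniformly distributed quaternionic 2-plane in $\mathbb H^m$, so that $\dim_{\mathbb R}P=8$.

**Lemma 3.** *Every positive semidefinite real symmetric form $B$ on $\mathbb H^m$ satisfies*
$$\mathbb E\,\det(B|_P)^{1/2}\le\left(\frac{\operatorname{tr}B}{4m}\right)^4.$$

*Proof.* Average $B$ over multiplication by $1,i,j,k$. This preserves the trace. By concavity of $\det^{1/8}$, it does not decrease $\det(B|_P)$. So we may assume that $B$ is quaternion-Hermitian, say $B=\operatorname{diag}(q_1,\dots,q_m)$, with real trace $4\sum q_i$.

Identify a quaternion-Hermitian $2\times2$ matrix, with diagonal entries $t\pm y_0$ and off-diagonal entry $w$, with the pair $(t,y)$, where $y=(y_0,w)\in\mathbb R^5$. Its real determinant is $\Delta^4$, where $\Delta=t^2-|y|^2$.

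Let $N$ be an $m\times2$ quaternionic Gaussian matrix with rows $x_i$. The two factors in its polar decomposition are independent, and the isometric factor is uniformly distributed. Hence, for a constant $C_m>0$,
$$\mathbb E\det(B|_P)^{1/2}=C_m\,\mathbb E\,\Delta(N^*BN)^2.$$

We have $x_i^*x_i=r_i(1,\omega_i)$, where $\omega_i$ is uniform on $S^4$ and $r_i$ is an independent Gamma variable of shape 4. Scale $N$ so that $\mathbb Er_i=1$. Then $\mathbb Er_i^2=\frac54$, and $\mathbb E(\omega_i\cdot\omega_j)^2=\frac15$ for $i\ne j$. Moreover,
$$\Delta(N^*BN)=2\sum_{i<j}q_iq_jr_ir_j(1-\omega_i\cdot\omega_j).$$
In $\frac14\mathbb E\Delta^2$, the monomials $q_i^2q_j^2$, $q_i^2q_jq_l$ and $q_iq_jq_lq_h$, with distinct indices, therefore have coefficients $\frac{15}8$, $\frac52$ and $6$. In terms of the elementary symmetric polynomials $e_j$ of $q$,
$$2\,\mathbb E\Delta^2=\Pi(q):=15e_2^2-10e_1e_3-2e_4.$$

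We maximize $\Pi$ over $q_i\ge0$ with $\sum q_i$ fixed. Suppose that $q_1$ is a largest coordinate and that $q_1>q_2$. Put $s=q_1+q_2$ and $t=q_1q_2$, and let $a_j$ be the elementary symmetric polynomials of $q_3,\dots,q_m$. With $s$ and $q_3,\dots,q_m$ fixed,
$$\frac{\partial\Pi}{\partial t}=30t+20sa_1+8a_2-10\sum_{i\ge3}q_i^2\ \ge\ 30t,$$
because $\sum_{i\ge3}q_i^2\le sa_1$. Replacing $q_1$ and $q_2$ by their mean therefore strictly increases $\Pi$.

So the maximum occurs when all $q_i$ are equal, and there the asserted inequality is an equality. ∎

**(b)** At each point of the quaternion-Kähler manifold $X$, let $\Theta$ be the average of $\omega_J^4/4!$ over the 2-sphere of complex structures $J$ given by the quaternionic structure (compare [Be, GV]). The form $\Theta$ is parallel. By Wirtinger's inequality it has comass at most 1. It equals 1 on each quaternionic 2-plane $P$ with its natural orientation.

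The average $\Xi$ of the unit 8-vectors of these planes is also parallel. So $\int_X\langle F^*\Theta,\Xi\rangle$ is a homotopy invariant of $F$. Let $h$ be the metric of $X$. For $F\simeq\mathrm{id}$, Lemma 3 gives
$$|X|=\int_X\langle F^*\Theta,\Xi\rangle\le\int_X\mathbb E\det(F^*h|_P)^{1/2}\le(4m)^{-4}\int_X|dF|^8.$$
This is the assertion for $p=8$. Hölder's inequality gives it for $p>8$, since $|d\,\mathrm{id}|$ is constant. ∎

**(c)** Normalize $\mathbb{HP}^m$ to have diameter $\pi/2$, and let $r$ be the distance from a point. Radial projection $u$ onto the cut locus of that point has $|du|^2=4(m-1)/\sin^2r$. The volume density is proportional to $\sin^{4m-1}r\cos^3r$. So for $q<2m$, a beta integral gives
$$R(q):=\frac{E_{2q}(u)}{E_{2q}(\mathrm{id})}=\Big(1-\frac1m\Big)^q\frac{2m(2m+1)}{(2m-q)(2m+1-q)}.$$

The radial maps $r\mapsto\frac\pi2\min(r/\eta,1)$ are Lipschitz and homotopic to the identity. They agree with $u$ outside a ball of radius $\eta$, on which their energy is $O(\eta^{4m-2q})$. Hence $\mathcal E_{2q}(\mathrm{id})\le E_{2q}(u)$.

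The function $R$ is convex, being an average of exponential functions of $q$. Also
$$R(2)=1-\frac1{m(2m-1)},\qquad R(3)=1+\frac1{m^2(2m-3)}.$$
Therefore
$$R\Big(3-\frac2{m+1}\Big)\le1+\frac1{m+1}\Big(\frac{m-1}{m^2(2m-3)}-\frac2{m(2m-1)}\Big)<1.$$
The last inequality is equivalent to $2m^2-3m-1>0$, which holds for $m\ge2$. ∎

## References

[ABCD] F. Almgren, W. Browder, G. Caldini, C. De Lellis, *Optimal smooth approximation of integral cycles*, arXiv:2411.17678.

[ABL] F. Almgren, W. Browder, E. Lieb, *Co-area, liquid crystals, and minimal surfaces*, in Lecture Notes in Math. 1306, Springer, 1988.

[BBBR] D. Burns, F. Burstall, P. de Bartolomeis, J. Rawnsley, *Stability of harmonic maps of Kähler manifolds*, J. Differential Geom. 30 (1989).

[BCL] H. Brezis, J.-M. Coron, E. Lieb, *Harmonic maps with defects*, Comm. Math. Phys. 107 (1986).

[Be] M. Berger, *Du côté de chez Pu*, Ann. Sci. École Norm. Sup. 5 (1972).

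[BR] F. Burstall, J. Rawnsley, *Twistor Theory for Riemannian Symmetric Spaces*, Lecture Notes in Math. 1424, Springer, 1990.

[Ca] G. Caldini, *On smooth approximation of integral cycles mod 2*, arXiv:2511.10545.

[Cr] C. Croke, *Lower bounds on the energy of maps*, Duke Math. J. 55 (1987).

[ENT] A. Eskenazis, P. Nayar, T. Tkocz, *Gaussian mixtures: entropy and geometric inequalities*, Ann. Probab. 46 (2018).

[GV] G. Grantcharov, M. Verbitsky, *Calibrations in hyper-Kähler geometry*, Commun. Contemp. Math. 15 (2013).

[H1] J. Hoisington, *Calibrations and energy-minimizing mappings of rank-1 symmetric spaces*, arXiv:2112.03160.

[H2] J. Hoisington, *Energy-minimizing mappings of complex projective spaces*, arXiv:2311.08285.

[H3] J. Hoisington, *Energy-minimizing mappings of real projective spaces*, arXiv:2401.10201.

[Ha] K. Hattori, *Smooth maps minimizing the energy and the calibrated geometry*, arXiv:2304.02788.

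[Ho] R. Howard, *The kinematic formula in Riemannian homogeneous spaces*, Mem. Amer. Math. Soc. 106 (1993), no. 509.

[Li] A. Lichnerowicz, *Applications harmoniques et variétés kählériennes*, Symposia Math. III (1970).

[Oh] Y. Ohnita, *On pluriharmonicity of stable harmonic maps*, J. London Math. Soc. 35 (1987).

[Sm] R. T. Smith, *The second variation formula for harmonic mappings*, Proc. Amer. Math. Soc. 47 (1975).

[SU] J. Sacks, K. Uhlenbeck, *The existence of minimal immersions of 2-spheres*, Ann. of Math. 113 (1981).

[We] S. W. Wei, *Representing homotopy groups and spaces of maps by p-harmonic maps*, Indiana Univ. Math. J. 47 (1998).

[Wh] B. White, *Infima of energy functionals in homotopy classes of mappings*, J. Differential Geom. 23 (1986).
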